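# Rigidity and Deformations of Spin Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether a finite set can carry infinitely many of the spin models that Jones introduced in knot theory. We prove that there are finitely many spin models of size $n$ if and only if 4 does not divide $n$. For every $n$ we determine all continuous families: each irreducible component of the variety of spin models is a coset of an algebraic torus, and the torus can be read off from any generic member. We draw three consequences. If $4\nmid n$, all Boltzmann weights are expressible by radicals. The same divisibility condition decides finiteness, up to gauge, for four-weight spin models. Finally, for every $n$, the models of size $n$ give only finitely many invariants of knots.

## 1. Introduction

Jones [Jo] showed how to construct a link invariant from a set $X$ of $n$ spins and a matrix $W$ of Boltzmann weights. We use the version in [KMW], where $W$ need not be symmetric. Fix a square root $D$ of $n$. A *spin model of size $n$* is an $X\times X$ matrix $W$ with nonzero complex entries such that, for all $a,b,c\in X$,

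$$\sum_x\frac{W(a,x)}{W(b,x)}=n\,\delta_{ab},\tag{1a}$$

$$\sum_x\frac{W(a,x)\,W(b,x)}{W(c,x)}=D\,\frac{W(a,b)}{W(a,c)\,W(c,b)}.\tag{1b}$$

These equations correspond to the second and third Reidemeister moves. They define a closed subvariety $\mathcal S_n$ of $(\mathbb C^\times)^{X\times X}$. The sign of $D$ is immaterial, since $W\mapsto iW$ reverses it.

Tensor products of spin models are spin models. Every size has a *Potts model*, with diagonal entries $-u^3$ and all other entries $u^{-1}$, where $u^2+u^{-2}=-D$. It gives a value of the Jones polynomial. Size 4 also has the *square model* [J1,H], defined on $\mathbb Z/4\mathbb Z$ by

$$W(x,x)=z,\qquad W(x,x+2)=-z,\qquad W(x,x\pm1)=z^{-1},$$

where $z\in\mathbb C^\times$ is arbitrary.

The classification of spin models has been an open problem since [Jo]. The square model raises a question that comes before any classification.

**Question 1.** *For which $n$ is $\mathcal S_n$ finite? When it is infinite, what are its continuous families, and do they give infinitely many knot invariants?*

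Theorems 4 and 8 answer all three parts. The set $\mathcal S_n$ is finite exactly when $4\nmid n$. Every family arises by multiplying the weights of one model by explicit monomials. Along a family the invariant of a link may vary, but that of a knot does not. Corollary 6 describes the arithmetic of the weights, and Theorem 7 treats the four-weight models of [BB]. We do not list all spin models.

The earlier finiteness results known to us restrict either the size or the combinatorial type. Symmetric models of size at most 7 were classified in [BJS]. Every spin model lies in the Bose–Mesner algebra of a self-dual association scheme [N,JMN], where its weights satisfy a cubic matrix equation called modular invariance. Bannai, Bannai and Jaeger solved that equation for the schemes of abelian groups [BBJ]. The closest result to ours is due to Chihara and Stanton [CS]: under a mild hypothesis, the equation has at most 12 solutions for a $P$-polynomial scheme. Here there is no hypothesis on the scheme.

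Should one expect finiteness? Equation (1a) alone does not give it, because complex Hadamard matrices occur in continuous families even in size 7 [P]. There is an analogy with Vafa's theorem [V] and Ocneanu rigidity [ENO]. Those theorems, however, concern categories with finitely many simple objects, and a spin model need not come from one. For instance, the Potts parameter $u$ is not a root of unity when $n>4$.

Our approach is to write (1b) as a braid relation $\sigma\tau\sigma=\tau\sigma\tau$, with $\sigma$ diagonal, and to differentiate it along a family. Almost every term cancels. What remains says that $\sigma^2$ commutes with the logarithmic derivative of $\tau$. So a model can move only if two of its rows agree up to signs, and these signs are responsible for the number 4.

## 2. When a spin model can be deformed

### 2.1. Spin model data

The facts in this subsection are known [N,JMN,JN]. We derive them because the formulas are used throughout.

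Write $M\circ N$ for the entrywise product, $M^{(-)}$ for the entrywise inverse, and $J$ for the all-ones matrix. Equation (1a) says that $W^{-1}=\frac1nW^{(-)T}$, so it also holds for $W^T$. Putting $c=b$ in (1b) shows that $W$ has a constant diagonal entry $t$, and that its row sums equal $D/t$.

The left side of (1b) is symmetric in $a$ and $b$. Hence $\eta(a,b):=W(a,b)/W(b,a)$ satisfies

$$\eta(a,b)=\eta(a,c)\,\eta(c,b).\tag{2a}$$

Define vectors in $\mathbb C^X$ by

$$Y_{bc}(x)=\frac{W(x,b)}{W(x,c)},\qquad s_{xy}(c)=\frac{W(y,c)}{W(x,c)}.$$

For fixed $c$ the $Y_{bc}$ form a basis, and for fixed $x$ so do the $s_{xy}$. By (2a) we have $s_{xy}=\eta(y,x)\,Y_{yx}$. Given (2a), equation (1b) is therefore equivalent to

$$W\,Y_{bc}=\frac{D}{W(b,c)}\,Y_{bc}.\tag{2b}$$

The *Nomura algebra* $\mathcal N$ consists of all matrices $M$ having every $Y_{bc}$ as an eigenvector. Let $\Psi(M)(b,c)$ be the eigenvalue. The algebra $\mathcal N$ is commutative, the linear map $\Psi$ is injective, and

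$$\Psi(MN)=\Psi(M)\circ\Psi(N),\qquad \Psi(I)=J,\qquad \Psi(W)=D\,W^{(-)}.$$

Reading off the eigenvalue at any coordinate $x$ gives

$$\Psi(M)(b,c)=\sum_yM(x,y)\,\frac{Y_{bc}(y)}{Y_{bc}(x)}=\sum_yM(x,y)\,\frac{s_{xy}(b)}{s_{xy}(c)}.\tag{3}$$

From (3) and (1a) we get $\Psi(M)\,s_{xy}=nM(x,y)\,s_{xy}$. Thus $\Psi$ maps $\mathcal N$ bijectively to itself, and $\Psi^2(M)=nM^T$. In particular, $\Psi$ commutes with transposition.

It follows that $\mathcal N$ contains $J$ and is closed under $\circ$ and transposition. So it has a basis of $0/1$ matrices with sum $J$. We call these matrices, and their supports, the *classes*. By (3), a member of $\mathcal N$ is determined by any one of its rows, so every class meets every row. Members of $\mathcal N$ therefore have constant diagonal. They also have constant row and column sums, since they commute with $J$.

Now fix $c\in X$ and put

$$\tau=W/D,\qquad \sigma=\operatorname{diag}\big(1/W(x,c)\big)_{x},\qquad \psi(M)=\operatorname{diag}\big(\Psi(M)(x,c)\big)_{x}.$$

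Column $b$ of $\sigma\tau$ is $Y_{bc}/D$, so

$$M\,\sigma\tau=\sigma\tau\,\psi(M)\qquad(M\in\mathcal N).\tag{4a}$$

Since $\psi(\tau)=\sigma$, equation (2b) is exactly the braid relation $\tau\sigma\tau=\sigma\tau\sigma$, required for every $c$.

By (2a), the map $M\mapsto M^\dagger:=\eta\circ M^T$ is transposition followed by conjugation by a diagonal matrix. It reverses products, and it fixes $W$ and all diagonal matrices. Applying it to (4a) gives

$$\tau\sigma\,M=\psi(M)\,\tau\sigma\qquad(M\in\mathcal N,\ M^\dagger=M).\tag{4b}$$

### 2.2. Rows that agree up to signs

Call an equivalence relation $E$ on $X$ *admissible* if its $0/1$ matrix $J_E$ lies in $\mathcal N$. Its blocks then have a common size $|E|$. Each $Y_{bc}$ is an eigenvector of $J_E$, so it is either constant on every block or sums to zero on every block.

Let $E^\perp$ be the set of pairs $(b,c)$ for which $Y_{bc}$ is constant on every block of $E$. This is an equivalence relation, and $\Psi(J_E)=|E|\,J_{E^\perp}$. Hence $E^\perp$ is admissible. Applying $\Psi$ once more gives $|E|\,|E^\perp|=n$.

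For $G\in\mathcal N$, let $E(G)$ relate $x$ to $y$ when rows $x$ and $y$ of $G$ are equal. This relation is admissible. Indeed, the distance between the two rows is determined by the $(x,y)$ entry of $G\overline G^{\,T}\in\mathcal N$, whose diagonal is constant.

Three relations will control the deformations of $W$:

$$R=E(W\circ W),\qquad P=R\cap R^\perp,\qquad F=\{(x,y)\in P: W(y,x)=-t\}.$$

Each is a union of classes. Explicitly:

- $(x,y)\in R$ when $s_{xy}$ takes only the values $\pm1$;
- $(x,y)\in P$ when, in addition, $s_{xy}$ is constant on every block of $R$;
- $(x,y)\in F$ when, in addition, $s_{xy}(x)=-1$.

For $(x,y)\in P$ we have $W(y,x)/t=s_{xy}(x)=s_{xy}(y)=t/W(x,y)$, and this number is $\pm1$. So $\eta=1$ on $P$.

**Lemma 1.** *Let $W$ be any spin model, and put $r=|P|$.*

(a) *There is a real Hadamard matrix of order $r$, and $r^2$ divides $n$.*

(b) *Either $F$ is empty, or it meets each row in $r/2$ places.*

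(c) *If $R$ is not the equality relation, then 4 divides $n$.*

*Proof.* (a) Fix $x$. Let $H$ be the $r\times n$ matrix of signs whose rows are the $s_{xy}$ with $(x,y)\in P$. By (3),

$$H^TH=\Psi(J_P)=r\,J_{P^\perp}.$$

The relation $P^\perp$ has $r$ blocks. Choosing one column of $H$ from each block gives a Hadamard matrix. Moreover $P\subseteq R^\perp\subseteq P^\perp$, so $r$ divides $|P^\perp|=n/r$.

(b) Since $s_{xz}=s_{xy}\circ s_{yz}$, the sign $\epsilon(x,y)=s_{xy}(x)$ satisfies $\epsilon(x,z)=\epsilon(x,y)\epsilon(y,z)$ on each block of $P$. The block therefore splits into two parts, and $F$ joins the points lying in different parts. If $F$ is nonempty, its constant row sums force the parts to have equal size.

(c) Suppose $|R|\ge3$. By (1a), the $s_{xy}$ with $x$ fixed include three pairwise orthogonal vectors of signs. This forces $4\mid n$.

Suppose instead that the blocks of $R$ are pairs $\{x,x'\}$. The matrix $J_R-I$ has one nonzero entry in each row, so it is a class, and $W(x,x')=W(x',x)$. The two signs $s_{xx'}(x)=W(x',x)/t$ and $s_{xx'}(x')=t/W(x,x')$ are then equal. Thus $s_{xx'}$ does not sum to zero on the block $\{x,x'\}$, and it must be constant on every block. Hence $P=R$ and $r=2$, and (a) gives $4\mid n$. ∎

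### 2.3. A torus through each spin model

If $\Xi\in\mathcal N$ is supported on $R$ and $\theta=\Psi(\Xi)$, then (3) becomes

$$\theta(b,c)=\sum_y\Xi(x,y)\,s_{xy}(b)\,s_{xy}(c)\qquad\text{for every }x.\tag{5}$$

**Proposition 2.** *Let $A_1,\dots,A_k$ be the classes contained in $F$, and put $\theta_i=\Psi(A_i)$. The $\theta_i$ are linearly independent integer matrices. For all $z_1,\dots,z_k\in\mathbb C^\times$, the matrix with entries*

$$W(a,b)\,z_1^{\theta_1(a,b)}\cdots z_k^{\theta_k(a,b)}\tag{6}$$

*is a spin model.*

Write $Z(W)$ for the set of matrices (6). It is a coset of a $k$-dimensional subtorus of $(\mathbb C^\times)^{X\times X}$.

*Proof.* Independence follows from the injectivity of $\Psi$, and integrality from (5).

Write $z_i=e^{u_i}$, and put $\Xi=\sum u_iA_i$ and $\theta=\Psi(\Xi)$. Let $W_1$ be the matrix (6). By (5), $\theta$ is symmetric, and $\theta(b,c)$ depends only on the $R$-blocks of $b$ and $c$. Then $\Xi$ is symmetric too. As $\eta=1$ on $P$, we have $\Xi^\dagger=\Xi$.

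Put $b=x$ in (5) and use $s_{xy}(x)=-1$. This gives

$$\Xi W=-\theta\circ W,\qquad \Xi W^{(-)}=-\theta\circ W^{(-)}.$$

These identities can be iterated, because $\Xi$ only mixes rows within a block of $R$, and the rows of $\theta$ agree there. Consequently

$$W_1=e^{-\Xi}\,W,\qquad W_1^{(-)}=e^{\Xi}\,W^{(-)}.$$

So $W_1W_1^{(-)T}=nI$, which is (1a). Since $\theta$ is symmetric, $W_1$ has the same $\eta$ as $W$, and (2a) holds.

It remains to check the braid relation. Fix $c$ and put $h=\psi(\Xi)$. The matrices belonging to $W_1$ are $\sigma_1=e^{-h}\sigma$ and $\tau_1=e^{-\Xi}\tau$. The diagonal matrices $h$ and $\sigma^2$ are constant on the blocks of $R$, so both commute with $\Xi$. We may therefore put

$$g=\sigma\Xi\sigma^{-1}=\sigma^{-1}\Xi\sigma.$$

Conjugation by $\sigma$ fixes $h$ and exchanges $\Xi$ with $g$. By (4a) and (4b), conjugation by $\tau$ fixes $\Xi$ and exchanges $h$ with $g$. Since $h$ and $\Xi$ commute, all three of $h,\Xi,g$ commute. Hence

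$$\sigma_1\tau_1\sigma_1=e^{-h-g-\Xi}\,\sigma\tau\sigma=e^{-\Xi-g-h}\,\tau\sigma\tau=\tau_1\sigma_1\tau_1.\qquad∎$$

### 2.4. Differentiating the braid relation

We now show that there are no other deformations.

Let $Z$ be an irreducible closed subvariety of $\mathcal S_n$. Consider the finitely many equations $W(a,b)=W(a',b')$ and $W(a,b)=-W(a',b')$. Let $Z^\circ$ be the set of smooth points of $Z$ that satisfy only those of the equations which hold on all of $Z$. It is a dense, open and connected subset of $Z$.

**Lemma 3.** *Let $W\in Z^\circ$, and let $\dot W=\theta\circ W$ be a tangent vector to $Z$ at $W$. There is a polynomial $f$ such that, for every $c$,*

$$\dot\tau=-f(\tau)\,\tau,\qquad \dot\sigma=-f(\sigma)\,\sigma,\qquad \sigma^2f(\tau)=f(\tau)\,\sigma^2.$$

*The matrix $\Xi=f(\tau)$ is supported on $F$, and $\Psi(\Xi)=\theta$.*

*Proof.* Let $B_1,\dots,B_m$ be the $0/1$ matrices of the level sets of $W$, and write $W=\sum t_jB_j$. The $B_j$ are the same at all points of $Z^\circ$, and at each point they lie in the Nomura algebra.

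By (3), the entries of $\Psi(B_j)$ vary continuously on $Z^\circ$. They are eigenvalues of the fixed matrix $B_j$, so they are constant. Differentiating $\sum t_j\Psi(B_j)=D\,W^{(-)}$ therefore gives

$$\Psi(\dot W)=-\theta\circ\Psi(W).$$

Thus $\Xi:=-\dot WW^{-1}$ lies in $\mathcal N$ and has $\Psi(\Xi)=\theta$.

The matrix $\theta$ is constant on the level sets of $W$. So it is obtained by applying some polynomial $f$ to the entries of $W^{(-)}=\Psi(\tau)$. Hence $\Xi=f(\tau)$, and in particular $\Xi^\dagger=\Xi$. With $h=\psi(\Xi)=f(\sigma)$ we have $\dot\tau=-\Xi\tau$ and $\dot\sigma=-h\sigma$.

Now differentiate $\sigma\tau\sigma=\tau\sigma\tau$, and multiply on the right by $(\sigma\tau\sigma)^{-1}$:

$$h+\sigma\Xi\sigma^{-1}+(\sigma\tau)h(\sigma\tau)^{-1}=\Xi+\tau h\tau^{-1}+(\tau\sigma)\Xi(\tau\sigma)^{-1}.$$

By (4a) and (4b), this reads

$$h+\sigma\Xi\sigma^{-1}+\Xi=\Xi+\sigma^{-1}\Xi\sigma+h.$$

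So $\sigma^2$ commutes with $\Xi$. As this holds for every $c$, the matrix $\Xi$ is supported on $R$, and (5) applies.

The equation $\theta\circ W=-\Xi W$ says that $\theta(x,c)=-\sum_y\Xi(x,y)\,s_{xy}(c)$. Compare this with (5) at $b=x$. Since the $s_{xy}$ are independent for fixed $x$, we get $s_{xy}(x)=-1$ whenever $\Xi(x,y)\ne0$.

Finally, let $(b,b')\in R$. The equations $W(b,c)=\pm W(b',c)$ which hold at $W$ hold on all of $Z$. So rows $b$ and $b'$ of $\theta$ are equal. By (5) and independence again, $s_{xy}(b)=s_{xy}(b')$ whenever $\Xi(x,y)\ne0$. Hence $\Xi$ is supported on $F$. ∎

### 2.5. The variety of all spin models

**Theorem 4.** *Let $n$ be any positive integer.*

(a) *Every irreducible component $Z$ of $\mathcal S_n$ equals the torus coset $Z(W)$, for all $W$ in a dense open subset of $Z$.*

(b) *The set $\mathcal S_n$ is finite if and only if $4\nmid n$.*

(c) *We have $\dim\mathcal S_n\le\frac12\sqrt n$. If $16\nmid n$, then $\dim\mathcal S_n\le1$.*

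(d) *If $-t$ is not an entry of $W$, then $W$ is an isolated point of $\mathcal S_n$.*

*Proof.* Choose $W\in Z^\circ$ lying on no other component. By Proposition 2, $Z(W)$ is an irreducible closed subvariety of $\mathcal S_n$ through $W$. Hence $Z(W)\subseteq Z$. By Lemma 3, the tangent space of $Z$ at $W$ lies in the span of the matrices $\theta_i\circ W$. So $\dim Z\le k=\dim Z(W)$, and (a) follows.

Every class meets every row, so Lemma 1(b) gives $k\le r/2$. By Lemma 1(a), $r^2$ divides $n$, and $r$ is 1, 2 or a multiple of 4. This proves (c).

If $4\nmid n$, then $r=1$ and $k=0$. Every component is then a point, and $\mathcal S_n$ is finite. If $4\mid n$, the tensor product of the square model with a Potts model of size $n/4$ gives infinitely many points. This proves (b).

If $\dim Z>0$, then $F$ is nonempty at our chosen $W$. An equation $W(y,x)=-W(x,x)$ then holds there, and hence on all of $Z$. This proves (d). ∎

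The first bound in (c) is attained when $n$ is a positive power of 4; see §4.2.

### 2.6. Further problems

- When $4\nmid n$, Corollary 6 below shows that the weights are expressible by radicals. Are they always algebraic units? When $4\mid n$, does every component contain a model whose weights are units?
- Lemma 1 attaches a real Hadamard matrix to each component. Which Hadamard matrices occur for components of positive dimension?
- What is the exact dimension of $\mathcal S_n$ when $n$ is a multiple of 16 but not a power of 4?

## 3. Three consequences

### 3.1. The Galois action on the weights

Lemma 3 compares a spin model with an infinitely near one. There is also a version for two different models.

**Proposition 5.** *Let $4\nmid n$, and let $W,W'\in\mathcal S_n$ have the same $\mathcal N$, $\Psi$ and $\eta$. Put $G=W\circ W'^{(-)}$ and $E=E(G)$. Then $X$ is the direct product of $X/E$ and $X/E^\perp$. The entries of $G$ depend only on the first coordinates of their arguments, and those of $W\circ W'$ only on the second.*

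*In particular, at most $2n^{\log_2n}$ spin models share a given triple $(\mathcal N,\Psi,\eta)$.*

*Proof.* Fix $c$, and put $\Delta=\sigma\tau\sigma$ and $\Delta'=\sigma'\tau'\sigma'$. By (4a) and (4b), conjugation by either one exchanges $\sigma$ with $\tau$, and $\sigma'$ with $\tau'$. So $\omega=\Delta\Delta'$ commutes with all four of these matrices. It then commutes with $\Delta$, which gives $\omega=\Delta'\Delta$.

From $\tau=\sigma^{-1}\Delta\sigma^{-1}$ and its primed version we get

$$\tau\tau'=\omega\,\sigma^{-1}(\tau\tau')^{-1}\sigma'^{-1},\qquad \tau'\tau=\omega\,\sigma'^{-1}(\tau\tau')^{-1}\sigma^{-1}.$$

The left sides are equal, so $\tau\tau'$ commutes with $\sigma'\sigma^{-1}$. The diagonal of $\sigma'\sigma^{-1}$ is column $c$ of $G$. As $c$ is arbitrary, $\tau\tau'$ is supported on $E$.

The first formula in (3) now shows that rows $b$ and $b'$ of $\Psi(\tau\tau')=(W\circ W')^{(-)}$ agree whenever $(b,b')\in E^\perp$. Since

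$$W\circ W=G\circ(W\circ W'),$$

we have $E\cap E^\perp\subseteq R$. By Lemma 1(c), this intersection is the equality relation. Together with $|E|\,|E^\perp|=n$, this gives the product decomposition. The corresponding statements about columns follow because $\mathcal N$ is commutative.

Given $W$ and $E$, the last displayed equation determines $G$ up to a scalar. It thus determines $W'$ up to a scalar, and by (1b) that scalar is $\pm1$. There are at most $n$ classes. An admissible relation is generated by at most $\log_2n$ of them, because each new generator at least doubles the block size. The bound follows. ∎

A natural source of second solutions is Galois conjugation. The device of conjugating the cubic relation, and comparing the result with the original, is used for modular data in [CG].

We also need a theorem of Munemasa [M]: *if a commutative association scheme has rational Krein parameters, then the eigenvalues of its classes lie in a cyclotomic field.* It applies to $\mathcal N$. The primitive idempotents of $\mathcal N$ are the images of the classes under $\Psi^{-1}$, and $\Psi(M\circ N)=\frac1n\Psi(M)\Psi(N)$, so the Krein parameters are rational.

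**Corollary 6.** *Let $W$ be a spin model of size $n$, with $4\nmid n$. Any ratio of two entries of $W$ has a positive power lying in a compositum of quadratic extensions of a cyclotomic field. All entries of $W$ are expressible by radicals.*

*Proof.* The finite set $\mathcal S_n$ is defined over $\mathbb Q(D)$, so the entries are algebraic. The entries of $\eta$ are roots of unity [JN]. Indeed, by (2a) each entrywise power of $\eta$ is $n$ times an idempotent of $\mathcal N$, and $\mathcal N$ has finitely many idempotents.

Let $\gamma$ be an automorphism of $\overline{\mathbb Q}$ fixing all roots of unity. Then $\gamma$ fixes $D$, $\eta$ and the eigenvalues of the classes. So Proposition 5 applies to $W'=\gamma W$. Put

$$\pi=J_E/|E|,\qquad \pi^\perp=J_{E^\perp}/|E^\perp|.$$

The product decomposition gives $\pi\pi^\perp=J/n$.

Map the entries of $W$ into the vector space $\overline{\mathbb Q}^\times\otimes\mathbb Q$, written additively, and subtract their average. Call the resulting matrix $L$. The columns of $W$ are permutations of each other, so $JL=0$. Proposition 5 gives

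$$\pi(L-\gamma L)=L-\gamma L,\qquad \pi(L+\gamma L)=\pi\pi^\perp(L+\gamma L)=0.$$

Hence $\gamma L=(I-2\pi)L$. The matrix $I-2\pi$ is a rational involution, so $\gamma^2L=L$.

For a ratio $\rho$ of two entries, this says that $\gamma^2\rho/\rho$ is a root of unity. Since $\rho$ has finitely many conjugates, some positive power of $\rho$ is fixed by every $\gamma^2$. This is the first assertion. The second follows from $t^2\sum_xW(a,x)/t=D$. ∎

### 3.2. Four-weight spin models

Chan, Godsil and Munemasa [CGM] showed that four-weight spin models are equivalent to *invertible Jones pairs*, and we take these as the definition. Such a pair consists of two matrices $A,B$ with nonzero entries, each satisfying (1a), such that

$$A\Lambda A=\Lambda A\Lambda\tag{7}$$

whenever $\Lambda$ is a diagonal matrix whose diagonal is a row or a column of $B$.

A spin model $W$ gives the pair $(W/D,\,W^{(-)})$. For columns, (7) is the braid relation of §2.1. For rows, it is the transpose of the braid relation for $W^T$, which is a spin model because $\Psi$ commutes with transposition.

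Every pair can be moved by the *gauge transformations* [J2]

$$(A,B)\mapsto(\lambda\,\Gamma A\Gamma^{-1},\ \lambda B),$$

where $\lambda\in\mathbb C^\times$ and $\Gamma$ is an invertible diagonal matrix.

**Theorem 7.** *There are finitely many four-weight spin models of size $n$ up to gauge if and only if $4\nmid n$.*

*Proof.* Write out (7) for all columns of $B$, and solve using (1a) for $B$. The result is

$$\frac{A(a,c)\,A(c,b)}{A(a,b)}=\frac1n\sum_x\frac{B(a,x)\,B(b,x)}{B(c,x)}.\tag{8}$$

The right side is symmetric in $a$ and $b$. So $A(a,b)/A(b,a)$ satisfies (2a), and it has the form $g_a^2/g_b^2$. A gauge transformation therefore makes $A$ symmetric. Let $\mathcal J_n$ be the variety of pairs with $A$ symmetric.

We use Yamada's construction of a spin model of size $4n$ (see [ChG]). On $X\times\{\pm1\}\times\{0,1\}$, define a symmetric matrix $V$ by

$$V\big((x,\epsilon,i),(y,\delta,i)\big)=\epsilon\delta D\,A(x,y),\qquad V\big((x,\epsilon,0),(y,\delta,1)\big)=1/B(x,y).$$

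Call the last coordinate the *side*. Equation (1a) for $V$ follows from (1a) for $A$, $B$ and $B^T$ by summing over the signs.

We check (1b), with $2D$ in place of $D$. Exchanging the sides replaces $B$ by $B^T$, and $a,b$ play symmetric roles. So we may assume that the sides of $a,b,c$ are $(0,0,0)$, $(0,0,1)$ or $(0,1,0)$. In each case, the terms from one side cancel in pairs. What remains is, respectively:

- equation (8) for the pair $(A^{-1},B^{(-)})$;
- equation (7);
- the equivalent form $A^{-1}\Lambda^{-1}A=\Lambda A^{-1}\Lambda^{-1}$ of (7).

Thus $\mathcal J_n$ embeds in $\mathcal S_{4n}$ as a closed subvariety.

If $4\nmid n$, Theorem 4(c) gives $\dim\mathcal J_n\le1$. Each irreducible component of $\mathcal J_n$ is stable under scaling by $\lambda$, whose orbits are closed curves. So each component is a single orbit, and there are finitely many gauge classes.

If $4\mid n$, take the pairs coming from the square model tensored with a Potts model. The set of ratios of entries of $B$ is gauge invariant. It is a finite set containing $z^2$, so infinitely many gauge classes occur. ∎

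### 3.3. Knot invariants

We recall how a pair $(A,B)$ gives a link invariant [Jo,CGM]. On a large tensor power of $\mathbb C^X$, let $g_{2k-1}$ act as $A$ on the $k$th factor. Let $g_{2k}$ be diagonal, with entries $B(x_k,x_{k+1})$. By (7), the $g_i$ satisfy the braid relations. We identify a braid with its image, and write $\operatorname{tr}$ for the trace normalised by $\operatorname{tr}I=1$.

Let $p$ be a Laurent polynomial. By (7) we have $p(A)=\Lambda A\,p(\Lambda)\,A^{-1}\Lambda^{-1}$. By (1a), every diagonal entry of $p(A)$ then equals $\operatorname{tr}p(\Lambda)$, whichever row or column defines $\Lambda$. Taking the trace over the last factor on which $g_N$ acts gives

$$\operatorname{tr}\big(y\,p(g_N)\big)=\operatorname{tr}(y)\,\operatorname{tr}p(g_1)\tag{9}$$

for all $y$ in the algebra generated by $g_1,\dots,g_{N-1}$.

Put $\alpha=\operatorname{tr}g_1=A(x,x)$, so that $\operatorname{tr}g_1^{-1}=1/(n\alpha)$. For a braid $\beta$ on $N$ strands with exponent sum $w$, define

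$$I(\beta)=D^{N-1}(D\alpha)^{-w}\operatorname{tr}\beta.$$

By (9) and Markov's theorem, $I(\beta)$ depends only on the closure of $\beta$. It is unchanged by gauge transformations. For a spin model it is the usual normalised partition function.

**Theorem 8.** *For every $n$, the spin models and four-weight spin models of size $n$ define only finitely many invariants of knots.*

*Proof.* It suffices to show that the value on a given knot is constant on each irreducible component $Z$ of $\mathcal J_n$. Regard $Z$ as a subvariety of $\mathcal S_{4n}$, and apply Lemma 3 to a tangent vector at a point of $Z^\circ$.

Consider the functions that are supported on one side and are odd in the sign coordinate. They form a copy of $\mathbb C^X$ on which $V/2D$ acts as $A$. If $c$ lies on the other side, then $\sigma$ acts on this space as one of the matrices $\Lambda$. All of the $\Lambda$ occur in this way. So Lemma 3 gives

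$$\dot g_i=-h_ig_i,\qquad\text{where } h_i=f(g_i),$$

and it shows that $h_1$ commutes with $g_2^2$.

Thus $h_1$ commutes with $g_1,g_2^2,g_3,g_4,\dots$. These elements generate the group of braids whose permutation preserves $\{1,2\}$. We can therefore define $h_{ij}=\xi h_1\xi^{-1}$, where $\xi$ is any braid whose permutation takes $\{1,2\}$ to $\{i,j\}$. Then $h_{i,i+1}=h_i$, and conjugation by a braid permutes the $h_{ij}$ through their indices. The product rule gives

$$\dot\beta=-\Big(\sum\pm h_{ij}\Big)\beta,\tag{10}$$

with one term for each letter of $\beta$, carrying the sign of that letter.

Put $\kappa=\operatorname{tr}(h_1g_1)/\alpha$, so that $\dot\alpha=-\kappa\alpha$. Suppose the closure of $\beta$ is a knot, so that its permutation $\nu$ is an $N$-cycle. We claim that

$$\operatorname{tr}(h_{ij}\beta)=\kappa\operatorname{tr}\beta\qquad\text{for all } i\ne j.\tag{11}$$

Pictorially, $h_{ij}$ is a chord whose ends slide freely along the knot, as for an abelian weight system [BN].

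Conjugating by $\beta$ shows that, for $0<e<N$, the number

$$\phi(e)=\operatorname{tr}\big(h_{i,\nu^e(i)}\,\beta\big)$$

does not depend on $i$. Define $\phi'(e)$, for $0<e\le N$, in the same way from $\beta'=\beta g_N$. The permutation of $\beta'$ is obtained by inserting $N+1$ next to $N$ in the cycle $\nu$.

For $i,j\le N$, equation (9) gives $\operatorname{tr}(h_{ij}\beta')=\alpha\operatorname{tr}(h_{ij}\beta)$. The arc of the cycle from $i$ to $\nu^e(i)$ passes the point of insertion for some choices of $i$, and misses it for others. Hence

$$\phi'(e)=\alpha\,\phi(e)=\phi'(e+1)\qquad(0<e<N).$$

So $\phi'$ is constant. Evaluating it on the pair $\{N,N+1\}$, and using (9), gives the value $\operatorname{tr}(\beta g_Nh_N)=\kappa\alpha\operatorname{tr}\beta$. This proves (11).

By (10) and (11), the derivative of $\operatorname{tr}\beta$ is $-w\kappa\operatorname{tr}\beta$. The derivative of $\alpha^{-w}$ is $w\kappa\,\alpha^{-w}$. So $I(\beta)$ has zero derivative on $Z^\circ$, and it is constant on $Z$. ∎

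## 4. Examples

### 4.1. The square model

This is the matrix $V$ of §3.2 for $n=1$, $D=1$ and $A=B=(z)$. For generic $z$, the blocks of $R=P$ are the pairs $\{x,x+2\}$, and $F$ is a single class. The exponent matrix is $\theta_1(a,b)=(-1)^{a-b}$, so (6) recovers the whole family.

The Hopf link has invariant $1+z^{-4}$. Theorem 8 therefore does not extend from knots to links.

At $z=i$ the model has diagonal entries $i$ and all other entries $-i$. It is invariant under all permutations of $X$, so it lies on three square families, one for each pairing of the four spins. At this point $R$ has a single block, $P$ is equality and $F$ is empty. This is why $W$ must be generic in Theorem 4(a).

### 4.2. Families of the largest dimension

Let $W$ be the tensor product of $m\ge1$ square models with multiplicatively independent parameters. Here $X=(\mathbb Z/4\mathbb Z)^m$, and the blocks of $R$ are the cosets of $2X$. If $y=x+2v$ with $v\in\{0,1\}^m$, then

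$$s_{xy}(c)=(-1)^{\sum_iv_i(1+c_i-x_i)}.$$

It follows that $P=R$, and that each translation by an element $2v$ is a class. This class lies in $F$ exactly when $\sum v_i$ is odd.

Proposition 2 thus gives a family with $2^{m-1}$ parameters. By Theorem 4(c),

$$\dim\mathcal S_n=\tfrac12\sqrt n\qquad\text{for } n=4^m.$$

For $m\ge3$ this exceeds the $m$ parameters of the tensor product. For example, the product of three square models lies in a four-parameter family of size 64.

### 4.3. Isolated models

For $n>4$ the Potts parameter satisfies $|u|\ne1$, so $-t$ is not among the weights. By Theorem 4(d), the Potts model is isolated even when $4\mid n$. Its two weights have ratio $-u^4$, a root of $x^2+(n-2)x+1$. So the ratios in Corollary 6 need not be roots of unity.

Jaeger's model on the Higman–Sims graph [J1,H] has size 100. Its three weights have different absolute values, so it is isolated too.

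## Bibliography

[BB] Ei. Bannai and Et. Bannai, "Generalized generalized spin models (four-weight spin models)", Pacific J. Math. **170** (1995), 1–16.

[BBJ] Ei. Bannai, Et. Bannai and F. Jaeger, "On spin models, modular invariance, and duality", J. Algebraic Combin. **6** (1997), 203–228.

[BJS] Ei. Bannai, F. Jaeger and A. Sali, "Classification of small spin models", Kyushu J. Math. **48** (1994), 185–200.

[BN] D. Bar-Natan, "On the Vassiliev knot invariants", Topology **34** (1995), 423–472.

[ChG] A. Chan and C. Godsil, "Bose–Mesner algebras attached to invertible Jones pairs", J. Combin. Theory Ser. A **106** (2004), 165–191.

[CGM] A. Chan, C. Godsil and A. Munemasa, "Four-weight spin models and Jones pairs", Trans. Amer. Math. Soc. **355** (2003), 2305–2325.

[CS] L. Chihara and D. Stanton, "A matrix equation for association schemes", Graphs Combin. **11** (1995), 103–108.

[CG] A. Coste and T. Gannon, "Congruence subgroups and rational conformal field theory", arXiv preprint (1999).

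[ENO] P. Etingof, D. Nikshych and V. Ostrik, "On fusion categories", Ann. of Math. **162** (2005), 581–642.

[H] P. de la Harpe, "Spin models for link polynomials, strongly regular graphs and Jaeger's Higman–Sims model", Pacific J. Math. **162** (1994), 57–96.

[J1] F. Jaeger, "Strongly regular graphs and spin models for the Kauffman polynomial", Geom. Dedicata **44** (1992), 23–52.

[J2] F. Jaeger, "On four-weight spin models and their gauge transformations", J. Algebraic Combin. **11** (2000), 241–268.

[JMN] F. Jaeger, M. Matsumoto and K. Nomura, "Bose–Mesner algebras related to type II matrices and spin models", J. Algebraic Combin. **8** (1998), 39–72.

[JN] F. Jaeger and K. Nomura, "Symmetric versus non-symmetric spin models for link invariants", J. Algebraic Combin. **10** (1999), 241–278.

[Jo] V. F. R. Jones, "On knot invariants related to some statistical mechanical models", Pacific J. Math. **137** (1989), 311–334.

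[KMW] K. Kawagoe, A. Munemasa and Y. Watatani, "Generalized spin models", J. Knot Theory Ramifications **3** (1994), 465–475.

[M] A. Munemasa, "Splitting fields of association schemes", J. Combin. Theory Ser. A **57** (1991), 157–161.

[N] K. Nomura, "An algebra associated with a spin model", J. Algebraic Combin. **6** (1997), 53–58.

[P] M. Petrescu, *Existence of continuous families of complex Hadamard matrices of certain prime dimensions and related results*, Ph.D. thesis (UCLA, 1997).

[V] C. Vafa, "Toward classification of conformal theories", Phys. Lett. **B206** (1988), 421–426.
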